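\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{enumitem}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\newcommand{\ii}{{\rm i}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\mathbf{p}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The sharp threshold for rotating patches with a hole\\ in quasi-geostrophic shallow-water equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine which annuli give rise to $\m$-fold V-states for the quasi-geostrophic shallow-water equations. For every Rossby radius and every $\m\geqslant2$, patches with the same areas bifurcate if and only if the ratio of the radii is smaller than the unique zero of an explicit discriminant. Previous results required $\m$ to be large. Our criterion covers the degenerate case and puts no restriction on the angular velocity. We also find the direction of the two branches, show that they form a loop near the threshold, and continue them globally.
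\end{abstract}
\tableofcontents

\section{QGSW equations and main results}
For an inverse Rossby radius $\lambda>0$, the quasi-geostrophic shallow-water equations read
\begin{equation}\label{QGSW}
(\textnormal{QGSW})_\lambda\qquad\partial_t\boldsymbol q+\mathbf v\cdot\nabla\boldsymbol q=0,\qquad \mathbf v=\nabla^\perp(\Delta-\lambda^2)^{-1}\boldsymbol q,\qquad (t,z)\in\R_+\times\R^2 .
\end{equation}
They describe the transport of the potential vorticity $\boldsymbol q$ in a rapidly rotating fluid layer, and reduce to Euler equations for $\lambda=0$. A bounded domain $D\subset\R^2\simeq\mathbb C$ is a \textit{V-state} with angular velocity $\Omega$ if $\boldsymbol q(t,\cdot)=\mathbf 1_{e^{\ii\Omega t}D}$ solves \eqref{QGSW}. The annulus
$$A_b:=\{b<|z|<1\},\qquad b\in(0,1),$$
is a V-state for all $\Omega$. Our aim is to describe the V-states that bifurcate from it.

For Euler equations, simply-connected $\m$-fold V-states were constructed by Burbea \cite{B82} and continued globally by Hassainia, Masmoudi and Wheeler \cite{HMW20}. De la Hoz, Hmidi, Mateu and Verdera \cite{HHMV16} obtained two branches from $A_b$ when
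\begin{equation}\label{Euler cond}
1+b^{\m}<\tfrac{\m}{2}(1-b^2).
\end{equation}
The case of equality was studied by Hmidi and Mateu \cite{HM16}, who excluded bifurcation for $\m\geqslant3$, and Hmidi and Renault \cite{HR17} found small loops close to it. For $\m=2$ the Eulerian problem is degenerate for every $b$, see \cite{HM16,WXZ22}.

For $(\textnormal{QGSW})_\lambda$, bifurcation from the disc is due to Dritschel, Hmidi and Renault \cite{DHR19}. To state what is known for annuli, let $I_n,K_n$ be the modified Bessel functions and set
\begin{gather*}
a_n(x):=I_n(x)K_n(x),\qquad\Omega_n(x):=a_1(x)-a_n(x),\qquad\Lambda_n:=I_n(\lambda b)K_n(\lambda),\\
\Delta_n(\lambda,b):=\Big(b\big[\Omega_n(\lambda)+\Omega_n(\lambda b)\big]-(1+b^2)\Lambda_1\Big)^2-4b^2\Lambda_n^2,\\
\overline\Omega_n:=\frac{1-b^2}{2b}\Lambda_1+\frac{\Omega_n(\lambda)-\Omega_n(\lambda b)}{2},\qquad\Omega_n^\pm:=\overline\Omega_n\pm\frac{\sqrt{\Delta_n}}{2b}.
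\end{gather*}
Roulley \cite{R22} proved that two curves of $\m$-fold V-states bifurcate from $A_b$ at $\Omega_\m^\pm$ for $\m\geqslant N(\lambda,b)$, with a non-explicit $N(\lambda,b)$. He left open the degenerate case $\Delta_\m=0$. Hmidi, Xue and Xue \cite{HXX25} extended his theorem to completely monotone kernels. Baroncini, Garc\'ia and Roulley \cite{BGR26}, following G\'omez-Serrano \cite{G19}, constructed stationary patches near suitable annuli. For $(\textnormal{QGSW})_\lambda$, all three works \cite{R22,HXX25,BGR26} rely on asymptotics of the spectrum and need $\m$ to be large.

As in \cite{HXX25}, we describe domains in polar coordinates:
\begin{equation}\label{domain}
D=\big\{re^{\ii\theta}:\ r_2(\theta)<r<r_1(\theta)\big\},\qquad r_1^2=1+2u_1,\qquad r_2^2=b^2+2u_2,\qquad\int_0^{2\pi}u_j\,d\theta=0 .
\end{equation}
The last condition says that the two interfaces enclose the areas $\pi$ and $\pi b^2$. These areas are conserved by \eqref{QGSW}. All the V-states below have the form \eqref{domain}. We say that $D$ has \textit{order} $\m$ if the least period of $u=(u_1,u_2)$ is $2\pi/\m$. This notion is needed for a sharp statement, because a $k\m$-fold patch is also $\m$-fold. Our main result is the following.

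\begin{theo}\label{main}
Let $\lambda>0$ and $\m\geqslant2$. The function $\Delta_\m(\lambda,\cdot)$ has a unique zero $b_\m(\lambda)$ in $(0,1)$. It is positive before this zero and negative after it. The annulus $A_b$ is a limit in $H^6$ of V-states of order $\m$ if and only if $b<b_\m(\lambda)$. More precisely:
\begin{enumerate}[label=(\roman*)]
\item If $b<b_\m(\lambda)$, two analytic curves $\sigma\mapsto(\Omega^\pm(\sigma),u^\pm(\sigma))$ of V-states of order $\m$ with analytic boundaries bifurcate from $A_b$ at $\sigma=0$, and
$$\Omega^\pm(\sigma)=\Omega_\m^\pm\mp c^\pm\sigma^2+O(\sigma^4),\qquad c^\pm>0 .$$
Up to rotation, they contain every V-state of order $\m$ with $\|u\|_{H^6}$ small enough, whatever its angular velocity.
\item If $b\geqslant b_\m(\lambda)$, there is no V-state of order $\m$ with $\|u\|_{H^6}$ small enough, whatever the angular velocity.
\item If $b_\m(\lambda)-b$ is positive and small, the two curves are arcs of one closed analytic curve, which shrinks to a point as $b\to b_\m(\lambda)$.
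\end{enumerate}
\end{theo}

The two curves can be continued. Let $\omega_j(\theta)$ be the difference between $\Omega$ and the angular velocity of the fluid at the point $r_j(\theta)e^{\ii\theta}$.

\begin{theo}\label{global}
Let $\lambda>0$, $\m\geqslant2$ and $b<b_\m(\lambda)$. The two curves extend to connected sets $\mathcal C^\pm\subset\R\times C^1$ of solutions. Apart from $(\Omega_\m^+,0)$ and $(\Omega_\m^-,0)$, their elements are V-states of order $\m$ with $u$ even and analytic, $\omega_1<0<\omega_2$, and $u_1'u_2'<0$ on $(0,\pi/\m)$. One of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\mathcal C^+=\mathcal C^-$, and this set is compact;
\item both sets approach angular stagnation, that is, $\inf_{\mathcal C^\pm}\min_{j,\theta}|\omega_j(\theta)|=0$.
\end{enumerate}
Case (a) occurs when $b$ is close to $b_\m(\lambda)$.
\end{theo}

The same analysis gives the exact range of symmetries in \cite[Thm. 1.1 (i)]{BGR26}, and it produces V-states of order one.

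\begin{theo}\label{extra}
\begin{enumerate}[label=(\roman*)]
\item Let $\lambda>0$ and $\m\geqslant2$. Some annulus $A_{b_*}$ is a limit of stationary patches of order $\m$, in the sense that $b\to b_*$ and $\|u\|_{H^6}\to0$, if and only if
$$\lambda K_1(\lambda)<1-\tfrac1\m .$$
In that case $b_*$ is unique, and up to rotation these patches form an analytic curve.
\item Let $b\in(0,1)$. There is a bounded set $\mathcal Z_b\subset(0,\infty)$, which can accumulate only at $0$, with the following property. For $\lambda\notin\mathcal Z_b$, a curve of V-states with analytic boundaries and no rotational symmetry bifurcates from $A_b$ at $\Omega=(b^{-1}-b)\Lambda_1>0$.
\end{enumerate}
\end{theo}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The sequence $b_\m(\lambda)$ increases strictly to $1$. Hence the best value of $N(\lambda,b)$ in \cite{R22}, for patches of order $\m\geqslant2$, is the first $\m\geqslant 2$ with $\Delta_\m>0$. It equals $2$ if $b$ is small or $\lambda$ is large. As $\lambda\to0$, the threshold tends to the one given by \eqref{Euler cond}. See Proposition \ref{threshold}.
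\item The construction in (i) of Theorem \ref{main} and the absence of bifurcation for $b>b_\m(\lambda)$ persist if the areas are allowed to vary. At $b=b_\m(\lambda)$ the normalization matters, since by (iii) this annulus is a limit of V-states with slightly smaller holes. We fix the areas, whereas \cite{HM16,R22} fix the conformal radii. We make no claim for the latter normalization at the threshold.
\item Analyticity of the boundaries near the annulus, for large $\m$, is proved in the revised version of \cite{R22}. Theorem \ref{global} is modeled on the simply-connected Eulerian result of \cite{HMW20}. We do not decide between (a) and (b) far from the threshold, and we do not treat $\lambda\in\mathcal Z_b$ in Theorem \ref{extra}.
\end{enumerate}
\end{remark}

Let us outline the proofs. In Section \ref{sec fun} we write V-states as critical points of an energy. In Section \ref{sec spec} we show that its Hessian at the annulus is given by symmetric $2\times2$ matrices that increase with the frequency. This monotonicity holds at all frequencies and takes the place of the asymptotic analysis of \cite{R22}. The degenerate case depends on the sign of a fourth-order coefficient in the reduced energy. We do not compute this coefficient. Since the Hessian has a sign, one test path bounds it from below, and in Section \ref{sec energy} we find a path along which every term is positive. Section \ref{sec bif} deduces a normal form valid at simple and double eigenvalues alike. It also contains a rigidity estimate, uniform in $\Omega$, which handles the accumulation points of the spectrum. Section \ref{sec glob} is devoted to the global continuation.

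Throughout, $\langle f\rangle$ denotes the mean value of a $2\pi$-periodic function $f$.

\section{Functional settings}\label{sec fun}
\subsection{Boundary equations}
The dilation $z\mapsto\lambda z$ sends V-states of $(\textnormal{QGSW})_\lambda$ to V-states of $(\textnormal{QGSW})_1$ with the same angular velocity. We therefore work with the latter equation and put
$$R_1:=\lambda,\qquad R_2:=\lambda b,\qquad r_j:=\sqrt{R_j^2+2u_j},\qquad z_j(\theta):=r_j(\theta)e^{\ii\theta},\qquad D_j:=\{r<r_j(\theta)\}.$$
Let $G(z):=\frac1{2\pi}K_0(|z|)$ be the Green function of $1-\Delta$ and let $\psi:=G*\mathbf 1_D$, so that $\mathbf v=-\nabla^\perp\psi$. The usual potential estimates give, with an absolute constant $C$,
\begin{equation}\label{loglip}
|\nabla\psi|\leqslant C,\qquad|\nabla\psi(z)-\nabla\psi(z')|\leqslant C|z-z'|\big(1+\big|\log|z-z'|\big|\big).
\end{equation}
The domain $D$ is a V-state if and only if $\psi+\frac\Omega2|z|^2$ is constant on each interface, see \cite[Sec. 2.1]{R22}. This is the equation $F(\Omega,u)=0$, where $F=(F_1,F_2)$ and
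$$F_j(\Omega,u):=(-1)^{j-1}\big[\psi(z_j)-\langle\psi(z_j)\rangle+\Omega u_j\big].$$
We have $F(\Omega,0)=0$, and $F$ commutes with translations and reflections of $\theta$. Moreover
\begin{equation}\label{dF}
\partial_\theta F_j=(-1)^{j-1}\big(\omega_ju_j'+\beta_j\big),\qquad\omega_j=\Omega+(r^{-1}\partial_r\psi)(z_j),\qquad\beta_j:=(\partial_\theta\psi)(z_j).
\end{equation}
The area element is $d(r^2/2)\,d\theta$, so the variation of $\psi$ in a direction $h=(h_1,h_2)$ is
\begin{equation}\label{var psi}
D_u\psi[h](z)=\int_0^{2\pi}\big[G(z-z_1(\eta))h_1(\eta)-G(z-z_2(\eta))h_2(\eta)\big]d\eta .
\end{equation}
It follows that $F$ is a gradient. For $h$ with zero mean,
$$D_u\E(\Omega,u)[h]=\langle F(\Omega,u)\cdot h\rangle,\qquad\text{where}\qquad\E(\Omega,u):=\frac1{4\pi}\int_D\big(\psi+\Omega|z|^2\big)dz .$$

\subsection{Function spaces and regularity of the functional}
Let $X$ be the space of pairs of real $2\pi$-periodic functions with zero mean, of class $C^1$ or of class $H^k$ with $k\geqslant2$. Let $\mathcal O\subset X$ be the open set where $0<r_2<r_1$. The next statement is proved in Appendix \ref{app reg}.

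\begin{prop}\label{reg}
\begin{enumerate}[label=(\roman*)]
\item The map $F:\R\times\mathcal O\to X$ is real-analytic, jointly with $(\lambda,b)$. The same is then true of $\E$.
\item For $X=C^1$, the maps $\omega_j,\beta_j:\R\times\mathcal O\to C^0$ are real-analytic and locally compact.
\item If $u\in C^1$, $F(\Omega,u)=0$ and $\omega_1\omega_2$ does not vanish, then $u$ is a real-analytic function of $\theta$.
\end{enumerate}
\end{prop}

\section{Spectral study}\label{sec spec}
\subsection{Linearized operator}
The stream function of the disc of radius $R$ equals $1-RK_1(R)I_0(r)$ inside and $RI_1(R)K_0(r)$ outside. Hence, at $u=0$,
$$\omega_1=\Omega-\Omega_\infty^+,\quad\omega_2=\Omega-\Omega_\infty^-,\qquad\text{where}\qquad\Omega_\infty^+:=a_1(R_1)-b\Lambda_1,\quad\Omega_\infty^-:=b^{-1}\Lambda_1-a_1(R_2).$$
By \eqref{var psi} and the addition formula \eqref{Graf}, the operator $L_\Omega:=D_uF(\Omega,0)$ acts by
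\begin{equation}\label{Tn}
L_\Omega\big(\xi e^{\pm\ii n\theta}\big)=-T_n(\Omega)\xi\,e^{\pm\ii n\theta},\qquad T_n(\Omega):=\begin{pmatrix}\Omega_\infty^+-\Omega-a_n(R_1)&\Lambda_n\\ \Lambda_n&\Omega-\Omega_\infty^--a_n(R_2)\end{pmatrix},\qquad n\geqslant1 .
\end{equation}
This is a symmetric form of the matrix found in \cite{R22}. We write
$$T_n=E-J\Gamma_nJ,\qquad E:=\operatorname{diag}(\Omega_\infty^+-\Omega,\Omega-\Omega_\infty^-),\qquad J:=\operatorname{diag}(1,-1),\qquad\Gamma_n:=\begin{pmatrix}a_n(R_1)&\Lambda_n\\\Lambda_n&a_n(R_2)\end{pmatrix}.$$
The operator $L_\Omega+E$ is a convolution with an integrable kernel, so it is compact on $X$. Thus $L_\Omega$ is Fredholm of index zero for $\Omega\neq\Omega_\infty^\pm$. The trace
$$\tau_n:=\operatorname{tr}T_n=\Omega_n(R_1)+\Omega_n(R_2)-(b+b^{-1})\Lambda_1$$
does not depend on $\Omega$, and
\begin{equation}\label{det}
\Delta_n=b^2(\tau_n-2\Lambda_n)(\tau_n+2\Lambda_n),\qquad\det T_n(\Omega)=\frac{\Delta_n}{4b^2}-(\Omega-\overline\Omega_n)^2 .
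\end{equation}

\subsection{Monotonicity of the eigenvalues and the threshold}
\begin{prop}\label{mono}
There is $c>0$, locally uniform in $(\lambda,b)$, such that for all $\Omega\in\R$:
\begin{enumerate}[label=(\roman*)]
\item $T_{n+1}(\Omega)-T_n(\Omega)\geqslant c\,n^{-2}\,\mathrm{Id}$ for $n\geqslant1$;
\item for $n\geqslant2$ we have $\tau_n+2\Lambda_n\geqslant2c$, and the largest eigenvalue of $T_n(\Omega)$ is at least $c$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{(i)} The function $I_n(\min(r,R))K_n(\max(r,R))$ is the Green function of $-\partial_rr\partial_r+r+n^2/r$ on $(0,\infty)$. Therefore, for $\xi\in\R^2$,
$$\Gamma_n\xi\cdot\xi=\max_f\Big\{2\xi_1f(R_1)+2\xi_2f(R_2)-\int_0^\infty\Big(f'^2+f^2+\frac{n^2}{r^2}f^2\Big)r\,dr\Big\}.$$
The maximizer is not zero when $\xi\neq0$. Using the maximizer for $n+1$ as a competitor for $n$ shows that $\Gamma_n-\Gamma_{n+1}$ is positive definite. By \eqref{large n}, $n^2(\Gamma_n-\Gamma_{n+1})\to\frac12\mathrm{Id}$ locally uniformly in $(\lambda,b)$. This proves (i).

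\textbf{(ii)} We have $\tau_n+2\Lambda_n=T_n(1,1)\cdot(1,1)$. By (i), it suffices to prove that $\tau_2+2\Lambda_2>0$. Put
$$h_t(r,R):=e^{-\frac{r^2+R^2}{4t}}\frac{I_1(\zeta)}{\zeta},\qquad\zeta:=\frac{rR}{2t}.$$
Since $\zeta(I_1/\zeta)'=I_2$, we get
$$t\,\partial_th_t=e^{-\frac{r^2+R^2}{4t}}\Big[\frac12\Big(\frac rR+\frac Rr\Big)I_1(\zeta)-I_2(\zeta)\Big].$$
Also $h_t\to0$ as $t\to0$. Formula \eqref{heat} and an integration by parts give, for $0<r\leqslant R$,
$$\frac12\Big(\frac rR+\frac Rr\Big)I_1(r)K_1(R)-I_2(r)K_2(R)=\frac12\int_0^\infty e^{-t}h_t(r,R)\,dt .$$
Consequently
$$\tau_2+2\Lambda_2=\frac12\int_0^\infty e^{-t}\big[h_t(R_1,R_1)+h_t(R_2,R_2)-2h_t(R_2,R_1)\big]dt .$$
The power series of $I_1(\zeta)/\zeta$ has positive coefficients. It gives $h_t(r,R)=\sum_{k\geqslant0}g_k(r)g_k(R)$ with real functions $g_k$ depending on $t$, and $g_0(r)=e^{-r^2/4t}/\sqrt2$. The bracket is thus a sum of squares, and
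\begin{equation}\label{mode2}
\tau_2+2\Lambda_2\geqslant\frac14\int_0^\infty e^{-t}\Big(e^{-R_2^2/4t}-e^{-R_1^2/4t}\Big)^2dt>0 .\qedhere
\end{equation}
\end{proof}

Let $\mu_n(\Omega)$ be the smallest eigenvalue of $T_n(\Omega)$. Proposition \ref{mono} has the following consequence. If $\m\geqslant2$ and $\det T_\m(\Omega)=0$, then
\begin{equation}\label{sign}
\mu_\m(\Omega)=0,\qquad T_\m(\Omega)\geqslant0,\qquad T_n(\Omega)>0\ \text{ for }n>\m,\qquad\Omega_\infty^-<\Omega<\Omega_\infty^+ .
\end{equation}
The last inequalities come from the diagonal entries of $T_\m$. In particular, the sequence $\Omega_n^+$ increases strictly and $\Omega_n^-$ decreases strictly on the whole range of $n\geqslant2$ where they are real.

\begin{prop}\label{threshold}
Let $\lambda>0$ and $\m\geqslant2$. There is $b_\m(\lambda)\in(0,1)$ such that $\Delta_\m(\lambda,b)$ has the sign of $b_\m(\lambda)-b$. It increases strictly with $\m$ and tends to $1$ as $\m\to\infty$ or $\lambda\to\infty$. As $\lambda\to0$, it tends to the root in $[0,1)$ of $1+b^\m=\frac\m2(1-b^2)$.
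\end{prop}
\begin{proof}
By \eqref{det} and Proposition \ref{mono}, $\Delta_\m$ has the sign of
$$d_\m:=\tau_\m-2\Lambda_\m=T_\m(1,-1)\cdot(1,-1),$$
and $d_\m$ increases strictly with $\m$. Rescaling $t$ in \eqref{heat} gives
$$\Omega_\m(x)=\int_0^\infty e^{-x^2t-\frac1{2t}}(I_1-I_\m)\big(\tfrac1{2t}\big)\frac{dt}{2t},$$
and $I_1>I_\m$. Together with the power series of $I_n$, this yields
\begin{equation}\label{db}
\partial_b\Omega_\m(\lambda b)<0,\qquad\partial_b(b\Lambda_1)>0,\qquad\partial_b(b^{-1}\Lambda_1)>0,\qquad\partial_b\Lambda_\m>0 .
\end{equation}
Hence $\partial_bd_\m<0$. As $b\to1$, we have $d_\m\to-4a_\m(\lambda)<0$. As $b\to0$, we have $\Lambda_2\to0$, so \eqref{mode2} shows that $d_\m\geqslant d_2>0$ for small $b$. This gives the existence and uniqueness of $b_\m(\lambda)$, and its monotonicity in $\m$.

Now fix $b$. Since $\Lambda_\m\to0$, Proposition \ref{mono} (ii) gives $d_\m>0$ for large $\m$. By \eqref{large lambda}, $d_\m\geqslant d_2>0$ for large $\lambda$. Finally, $d_\m\to\frac{1-b^2}2-\frac{1+b^\m}{\m}$ as $\lambda\to0$. The three limits of $b_\m(\lambda)$ follow.
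\end{proof}

\section{Fourth-order expansion of the energy}\label{sec energy}
Fix $\m\geqslant2$. Our test domains are
$$D(R,s):=\big\{r^2<R^2+2u_{R,s}(\theta)\big\},\qquad u_{R,s}:=R^2v_s,\qquad v_s:=s\cos\m\theta+\frac{s^2}2\cos2\m\theta .$$
They have area $\pi R^2$. The second harmonic is chosen so that the oscillating part of $\log r$ is a pure cosine up to $O(s^3)$. For $D'\subset D$, put
$$\mathcal P(D',D):=\frac1{2\pi}\int_{D'}\int_{\R^2\setminus D}G(z-z')\,dz\,dz' .$$
Since $\int G=1$ and the areas of $D_1,D_2$ are fixed,
\begin{equation}\label{E split}
\E(\Omega,u)=\text{const}-\tfrac12\mathcal P(D_1,D_1)-\tfrac12\mathcal P(D_2,D_2)+\mathcal P(D_2,D_1)+\tfrac\Omega2\langle u_1^2-u_2^2\rangle .
\end{equation}
We also set
$$\Theta(x,y):=\big(2K_{2\m}(x)+xK_{2\m}'(x)\big)\big(2I_{2\m}(y)+yI_{2\m}'(y)\big).$$
By \eqref{rec}, the first factor is negative and the second is positive. Thus $\Theta<0$.

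\begin{lem}\label{expansion}
Let $0<y<x$, or let $y=x$ and $t=s$. Up to an error $O(|s|^5+|t|^5)$,
\begin{align*}
\mathcal P\big(D(y,t),D(x,s)\big)={}&xyI_1(y)K_1(x)\Big[1+\frac{\langle u_{x,s}^2\rangle}{2x^2}+\frac{\langle u_{y,t}^2\rangle}{2y^2}+\frac{x^4s^4+4x^2y^2s^2t^2+y^4t^4}{64}\Big]\\
&-\frac{x^2y^2st}2I_\m(y)K_\m(x)\Big[1+\frac{(\m^2+x^2)s^2+(\m^2+y^2)t^2}8\Big]-\frac{x^2y^2s^2t^2}{32}\Theta(x,y).
\end{align*}
\end{lem}
\begin{proof}
$\blacktriangleright$ \textit{The case $y<x$.} For small $s,t$, a circle separates the two boundaries. Denote these boundaries by $r=r_{x,s}(\theta)$ and $r=r_{y,t}(\theta)$. Formula \eqref{Graf} gives
$$\mathcal P=\langle r_{y,t}I_1(r_{y,t})\rangle\langle r_{x,s}K_1(r_{x,s})\rangle-2\sum_{k\geqslant1}M_{k\m}[I_{k\m};y,t]\,M_{k\m}[K_{k\m};x,s],$$
where
$$M_n[f;x,s]:=\Big\langle\cos n\theta\int_x^{r_{x,s}(\theta)}f(r)r\,dr\Big\rangle .$$
The series converges geometrically, also for small complex $s,t$, so it can be expanded term by term. We use the variable $p=r^2/2$, for which $\partial_p=r^{-1}\partial_r$.

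The first four $p$-derivatives of $rI_1$ are $I_0$, $I_1/r$, $I_2/r^2$, $I_3/r^3$. Those of $rK_1$ are $-K_0$, $K_1/r$, $-K_2/r^2$, $K_3/r^3$. We have $\langle v_s\rangle=0$, and both $\langle v_s^3\rangle$ and $\langle v_s^4\rangle$ equal $\frac38s^4+O(s^5)$. Since $4I_2+xI_3=xI_1$ and $-4K_2+xK_3=xK_1$, we obtain, for $f=I_1$ and for $f=K_1$,
$$\langle r_{x,s}f(r_{x,s})\rangle=xf(x)\Big[1+\frac{\langle u_{x,s}^2\rangle}{2x^2}+\frac{x^4s^4}{64}\Big]+O(s^5).$$
Next let $f=I_n$ or $K_n$, and $\dot f:=xf'(x)$. Bessel's equation reads $\ddot f=(n^2+x^2)f$, and Taylor's formula gives
$$M_n[f;x,s]=x^2\Big\langle\cos n\theta\Big(fv_s+\frac12\dot fv_s^2+\frac16(\ddot f-2\dot f)v_s^3\Big)\Big\rangle+O(s^4).$$
Therefore
$$M_\m=\frac{x^2s}2f\Big(1+\frac{\m^2+x^2}8s^2\Big)+O(s^4),\qquad M_{2\m}=\frac{x^2s^2}8(2f+\dot f)+O(s^3),\qquad M_{k\m}=O(s^3)\quad(k\geqslant3).$$
Multiplying these expansions gives the result.

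$\blacktriangleright$ \textit{The case $y=x$, $t=s$.} For $D'\subset D$ we have $1-G*\mathbf 1_D=-\Delta G*\mathbf 1_D$ in $D'$. The divergence theorem then gives
$$\mathcal P(D',D)=\frac1{2\pi}\oint_{\partial D'}\oint_{\partial D}G(z-z')\,\mathbf n\cdot\mathbf n'\,|dz||dz'| .$$
Take $D=D(x,s)$ and $D'=\varrho D=D(\varrho x,s)$ with $\varrho\in[\frac12,1]$, and write $r=r_{x,s}$. Then
$$|z-z'|^2=\big(r(\theta)-\varrho r(\eta)\big)^2+4\varrho\,r(\theta)r(\eta)\sin^2\tfrac{\theta-\eta}2=x^2\big|e^{\ii\theta}-\varrho e^{\ii\eta}\big|^2\big(1+O(s)\big),$$
uniformly in $\varrho,\theta,\eta$ and for small complex $s$. So the integrand is holomorphic in a fixed disc $|s|<s_0$, and it is bounded there by $C(1+|\log|\sin\frac{\theta-\eta}2||)$. By dominated convergence and Cauchy's formula, the Taylor coefficients in $s$ are continuous at $\varrho=1$. The result follows from the first case.
\end{proof}

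\begin{prop}\label{quartic}
Suppose that $\det T_\m(\Omega)=0$, and let $e=(e_1,e_2)$ span the kernel of $T_\m(\Omega)$. Set $u(\sigma):=(u_{R_1,s},u_{R_2,t})$ with $R_1^2s=\sigma e_1$ and $R_2^2t=\sigma e_2$. Then
$$\E(\Omega,u(\sigma))-\E(\Omega,0)=\kappa_0\sigma^4+O(\sigma^5),\qquad\text{with }\kappa_0>0 .$$
\end{prop}
\begin{proof}
We have $\langle u_{x,s}^2\rangle=x^4(\frac{s^2}2+\frac{s^4}8)$. The diagonal case of Lemma \ref{expansion} therefore reads
$$-\tfrac12\mathcal P\big(D(x,s),D(x,s)\big)=-\tfrac12x^2a_1(x)-\tfrac12\Omega_\m(x)\langle u_{x,s}^2\rangle+\frac{x^4s^4}{64}Q_\m(x)+O(s^5),$$
where
\begin{equation}\label{Q}
Q_\m(x):=4(\m^2-1+x^2)a_\m(x)-3x^2a_1(x)+\Theta(x,x).
\end{equation}
Write $x=R_1$ and $y=R_2$, and insert the expansions into \eqref{E split}. The coefficient of $\langle u_j^2\rangle$ is $-\frac12(T_\m)_{jj}$. By \eqref{sign}, the diagonal entries of $T_\m$ are positive, and $T_\m e=0$ gives
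$$(T_\m)_{11}e_1^2=(T_\m)_{22}e_2^2=-\Lambda_\m e_1e_2=:\gamma>0 .$$
So these two terms add up to $-\frac{\gamma\sigma^2}2\big(1+\frac{s^2+t^2}8\big)$. The terms of order two cancel, and up to $O(\sigma^5)$ we are left with
\begin{align*}
64\big[\E(\Omega,u(\sigma))-\E(\Omega,0)\big]={}&x^4s^4Q_\m(x)+y^4t^4Q_\m(y)+xy\Lambda_1\big(x^4s^4+4x^2y^2s^2t^2+y^4t^4\big)\\
&+4\gamma\sigma^2\big[(\m^2-1+x^2)s^2+(\m^2-1+y^2)t^2\big]-2x^2y^2s^2t^2\,\Theta(x,y).
\end{align*}
We know that $\Theta<0$, and Lemma \ref{Q pos} shows that $Q_\m>0$. Hence every term is positive.
\end{proof}

\section{Bifurcation from simple and double eigenvalues}\label{sec bif}
\subsection{The reduced equation}
We gather the parameters into $\p=(\Omega,\lambda,b)$.

\begin{prop}\label{normal form}
Let $\m\geqslant2$, and suppose that $T_\m(\p_0)e=0$ with $|e|=1$. There exist a positive analytic function $\mathcal H$, defined near $\p_0$, and an analytic family of even $\frac{2\pi}\m$-periodic pairs
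$$U(\sigma,\p)=\sigma e\cos\m\theta+O\big(\sigma^2+|\sigma||\p-\p_0|\big)$$
with the following property. For $\p$ near $\p_0$, the nonzero $\frac{2\pi}\m$-periodic zeros of $F$ that are small in $C^1$, or in $H^6$, are exactly the rotations of $U(\sigma,\p)$ with $\sigma\neq0$ and
\begin{equation}\label{nf}
\sigma^2=\mathcal H(\p)\det T_\m(\p)=\mathcal H(\p)\Big[\frac{\Delta_\m}{4b^2}-(\Omega-\overline\Omega_\m)^2\Big].
\end{equation}
They have order $\m$ and are analytic in $\theta$.
\end{prop}
\begin{proof}
We work with $\frac{2\pi}\m$-periodic elements of $X$. By \eqref{sign}, the linearized operator $L$ at $\p_0$ is Fredholm of index zero, symmetric and nonpositive. Its kernel is
$$\mathcal N=\{\operatorname{Re}(\zeta e^{\ii\m\theta})e:\ \zeta\in\mathbb C\},$$
and $L$ is an automorphism of the $L^2$-orthogonal complement $\mathcal N^\perp$. The implicit function theorem solves the $\mathcal N^\perp$-component of the equation $F=0$ as $u=\operatorname{Re}(\zeta e^{\ii\m\theta})e+w(\zeta,\p)$, with $w\in\mathcal N^\perp$ analytic and $w(0,\p)=0$. By uniqueness, $w$ is the same in $C^1$ and in $H^6$, and it commutes with rotations and reflections. After a rotation we may assume that $\zeta=\sigma$ is real. Then $U:=\sigma e\cos\m\theta+w$ is even, so the sine component of $F$ vanishes. The remaining equation is $\partial_\sigma f=0$, where
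$$f(\sigma,\p):=\E(\p,U(\sigma,\p))-\E(\p,0).$$
The rotation of angle $\pi/\m$ shows that $f$ is even in $\sigma$. Thus
$$f=-\tfrac14\nu(\p)\sigma^2+\kappa(\p)\sigma^4+O(\sigma^6),\qquad\nu=\frac{\det T_\m}{T_\m e^\perp\cdot e^\perp}.$$
Indeed, by \eqref{Tn}, $\nu$ is the critical value of $\eta\mapsto T_\m(e+\eta e^\perp)\cdot(e+\eta e^\perp)$. The denominator is positive near $\p_0$.

We claim that $\kappa(\p_0)>0$. At $\p_0$ we have $w=O(\sigma^2)$. The path of Proposition \ref{quartic} can therefore be written $u(\sigma)=U+g$, with $g\in\mathcal N^\perp$ and $g=O(\sigma^2)$. Since $F(\p_0,U)\in\mathcal N$ and $L\leqslant0$,
$$\E(\p_0,U+g)=\E(\p_0,U)+\tfrac12\langle Lg\cdot g\rangle+O(\sigma^5)\leqslant\E(\p_0,U)+O(\sigma^5).$$
Hence $\kappa(\p_0)\geqslant\kappa_0>0$.

For $\sigma\neq0$, the reduced equation is $\nu=\sigma^2(8\kappa+O(\sigma^2))$. Its right-hand side is an analytic function of $\sigma^2$ and $\p$. Inverting it in $\sigma^2$ gives $\sigma^2=\nu\,(\frac1{8\kappa}+O(\nu))$, which is \eqref{nf}. The solutions have a nonzero mode $\m$, so they have order $\m$. By \eqref{sign} they satisfy $\omega_1<0<\omega_2$, and Proposition \ref{reg} (iii) applies.
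\end{proof}

\subsection{Rigidity uniformly in the angular velocity}
The implicit function theorem fails at $\Omega_\infty^\pm$, where the eigenvalues accumulate. The next estimate covers these values as well. For rigidity near the Eulerian disc, see \cite{H25}.

\begin{prop}\label{rigidity}
There are $\varepsilon,C>0$, locally uniform in $(\lambda,b)$, with the following property. If $\Omega\in\R$, $F(\Omega,u)=0$, $\|u\|_{H^6}\leqslant\varepsilon$ and $u$ has order $\m\geqslant2$, then $|\mu_\m(\Omega)|\leqslant C\|u\|_{H^2}$.
\end{prop}
\begin{proof}
By Proposition \ref{mono}, $\mu_{k+1}-\mu_k\geqslant ck^{-2}$. If $\mu_k<0$ for all $k\geqslant2$, put $n=\infty$. In that case $|\mu_k|\geqslant ck^{-2}$. Otherwise, let $n\geqslant2$ minimize $|\mu_n|$. Then $2|\mu_k|\geqslant|\mu_k-\mu_n|\geqslant c\min(k,n)^{-2}$ for $k\geqslant2$, $k\neq n$. The other eigenvalue of $T_k$ is at least $c$. In both cases, with $C$ independent of $\Omega$,
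\begin{equation}\label{inverse}
\|T_k(\Omega)^{-1}\|\leqslant C\min(k,n)^2\qquad\text{for }k\geqslant2,\ k\neq n .
\end{equation}
Write $F(\Omega,u)=L_\Omega u+N(u)$. The map $N$ does not depend on $\Omega$. It is analytic on $H^2$ and on $H^4$, and it vanishes to second order at $0$. Let $\Pi_n$ be the projection on the modes $\pm n$, with $\Pi_\infty=0$. Since $u$ has no modes $0,\pm1$, estimate \eqref{inverse} and interpolation give
$$\|u-\Pi_nu\|_{H^2}\leqslant C\|N(u)\|_{H^4}\leqslant C\|u\|_{H^4}^2\leqslant C\|u\|_{H^2}\|u\|_{H^6}\leqslant\tfrac12\|u\|_{H^2}$$
for small $\varepsilon$. Thus $n$ is finite and $\Pi_nu\neq0$, so $\m$ divides $n$. Moreover
$$\|u\|_{H^2}\leqslant2\|\Pi_nu\|_{H^2}\leqslant C\varepsilon n^{-4}.$$
The pair $\tilde u:=u(\cdot+2\pi/n)$ is also a solution, and $\tilde u-u$ has no modes $0,\pm1,\pm n$. Using \eqref{inverse} again,
$$\|\tilde u-u\|_{H^2}\leqslant Cn^2\|N(\tilde u)-N(u)\|_{H^2}\leqslant Cn^2\|u\|_{H^2}\|\tilde u-u\|_{H^2}\leqslant C\varepsilon\|\tilde u-u\|_{H^2}.$$
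Hence $\tilde u=u$ for small $\varepsilon$, and $n=\m$. Finally,
$$\|L_\Omega\Pi_\m u\|_{H^2}\leqslant C\|u\|_{H^2}^2\leqslant2C\|u\|_{H^2}\|\Pi_\m u\|_{H^2}.$$
So $T_\m(\Omega)$ has an eigenvalue of size $O(\|u\|_{H^2})$. For small $\varepsilon$, Proposition \ref{mono} (ii) shows that this eigenvalue is $\mu_\m$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{extra}}
\begin{proof}[Proof of Theorem \ref{main}]
The statement on $\Delta_\m$ is Proposition \ref{threshold}. The function $\mu_\m$ is continuous, tends to $-\infty$ as $|\Omega|\to\infty$, and has the same zeros as $\det T_\m$. By Proposition \ref{rigidity}, a sufficiently small V-state of order $\m$ has its angular velocity near one of these zeros. It is then described by Proposition \ref{normal form}.

If $b>b_\m(\lambda)$, there is no zero. If $b=b_\m(\lambda)$, equation \eqref{nf} reads $\sigma^2=-\mathcal H\,(\Omega-\overline\Omega_\m)^2$, which has no solution with $\sigma\neq0$. This proves (ii).

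If $b<b_\m(\lambda)$, equation \eqref{nf} reads $\sigma^2=\mathcal H\,(\Omega_\m^+-\Omega)(\Omega-\Omega_\m^-)$. Solving it for $\Omega$ near each root proves (i).

For (iii), apply Proposition \ref{normal form} at $b=b_\m(\lambda)$ and $\Omega=\overline\Omega_\m$. In the coordinates $(\sigma/\sqrt{\mathcal H},\,\Omega-\overline\Omega_\m)$, equation \eqref{nf} is a circle of radius $\sqrt{\Delta_\m}/2b$. It meets $\sigma=0$ at $\Omega_\m^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
\textbf{(i)} Take $\Omega=0$. Since $\Lambda_\m>0$, the eigenvalue $\mu_\m$ is simple and its eigenvector has entries of opposite signs. By \eqref{db}, the diagonal entries of $T_\m(0)$ have negative $b$-derivatives, while $\partial_b\Lambda_\m>0$. Hence $\partial_b\mu_\m<0$. As $b\to1$, the diagonal entries tend to $-a_\m(\lambda)<0$. As $b\to0$,
$$T_\m(0)\to\operatorname{diag}\Big(\Omega_\m(\lambda),\ \frac{\m-1}{2\m}-\frac{\lambda K_1(\lambda)}2\Big),\qquad\text{and}\qquad\Omega_\m(\lambda)>0 .$$
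So $\mu_\m$ has a zero $b_*\in(0,1)$ if and only if $\lambda K_1(\lambda)<1-1/\m$, and this zero is unique and simple. Proposition \ref{rigidity} shows that no other annulus can be a limit. Near $b_*$, we solve \eqref{nf} for $b$ as a function of $\sigma^2$.

\textbf{(ii)} Let $\Omega_*:=(b^{-1}-b)\Lambda_1$. Then
$$T_1(\Omega_*)=\Lambda_1\begin{pmatrix}-b^{-1}&1\\1&-b\end{pmatrix},$$
and its kernel is spanned by $e=(b,1)$. The transversality condition holds, since $\partial_\Omega T_1e\cdot e=1-b^2\neq0$. The matrix $E$ is positive definite at $\Omega_*$, because
$$\Omega_\infty^+-\Omega_*=K_1(R_1)\big[I_1(R_1)-b^{-1}I_1(R_2)\big]>0,\qquad\Omega_*-\Omega_\infty^-=I_1(R_2)\big[K_1(R_2)-bK_1(R_1)\big]>0 .$$
Let $\mathcal Z_b$ be the set of $\lambda$ for which $\det T_n(\Omega_*)=0$ for some $n\geqslant2$. By \eqref{large lambda}, for large $\lambda$ we have $T_n(\Omega_*)\geqslant T_2(\Omega_*)>0$ for all $n\geqslant2$. Thus $\mathcal Z_b$ is bounded, and each of the analytic functions $\lambda\mapsto\det T_n(\Omega_*)$ has isolated zeros. On a compact set of $\lambda$, only finitely many $n$ contribute, since $T_n\to E$. So $\mathcal Z_b$ can accumulate only at $0$.

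For $\lambda\notin\mathcal Z_b$, the operator $L_{\Omega_*}$, restricted to even pairs, is Fredholm of index zero with a one-dimensional kernel. The Crandall--Rabinowitz theorem \cite{CR71} gives a curve $u=\sigma e\cos\theta+O(\sigma^2)$. The boundaries are analytic by Proposition \ref{reg} (iii). The centroid of $D_j$ is $\sigma e_j/R_j+O(\sigma^2)$. These two points are distinct, so $D$ is not invariant under any nontrivial rotation, about any center.
\end{proof}

\section{Global continuation}\label{sec glob}
\begin{proof}[Proof of Theorem \ref{global}]
We work with even $\frac{2\pi}\m$-periodic pairs of class $C^1$. Let $\mathcal U$ be the open set of $(\Omega,u)\in\R\times\mathcal O$ where $\omega_1<0<\omega_2$. Let $\mathcal S$ be the closure in $\mathcal U$ of the set of solutions with $u\neq0$, and let $\mathcal C^\pm$ be the component of $(\Omega_\m^\pm,0)$ in $\mathcal S$. All these solutions are analytic, by Proposition \ref{reg} (iii).

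$\blacktriangleright$ \textit{Step 1: a degree argument.} Let $\mathcal T_j(\Omega,u)$ be the primitive with zero mean of the odd function $-\beta_j/\omega_j$. By \eqref{dF}, the equation $F=0$ is equivalent on $\mathcal U$ to $u=\mathcal T(\Omega,u)$. The map $\mathcal T$ is analytic and locally compact. On the mode $n$, the operator $\mathrm{Id}-D_u\mathcal T(\Omega,0)$ acts as $E^{-1}T_n$. The Leray--Schauder index of the trivial solution is therefore $\prod_{k\geqslant1}\operatorname{sign}\det T_{k\m}(\Omega)$. By \eqref{det} and \eqref{sign}, it changes at $\Omega_\m^\pm$. Theorem \ref{Rab} shows that $\mathcal C^\pm$ is not compact or contains a second trivial solution.

$\blacktriangleright$ \textit{Step 2: the nodal property.} The Dirichlet Green function of $1-\Delta$ in the sector $\Sigma=\{0<\theta<\pi/\m\}$ is
$$G_\Sigma(z,\zeta)=\sum_{l=0}^{\m-1}\Big[G\big(z-e^{2\ii\pi l/\m}\zeta\big)-G\big(z-e^{2\ii\pi l/\m}\overline\zeta\big)\Big].$$
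It is symmetric, and it is positive by the maximum principle. For $(\Omega,u)\in\mathcal U$, let $\mathcal L$ be the integral operator on $L^2(0,\pi/\m)^2$ with matrix kernel
$$|\omega_j(\theta)|^{-1/2}\,G_\Sigma\big(z_j(\theta),z_k(\eta)\big)\,|\omega_k(\eta)|^{-1/2}.$$
The singularity is logarithmic. So $\mathcal L$ is self-adjoint and Hilbert--Schmidt, and it depends continuously on $(\Omega,u)$ in norm. Since its kernel is positive, its largest eigenvalue $\ell$ is simple and has a positive eigenfunction \cite[Thm. XIII.43]{RS78}.

Let $u\neq0$ be a solution and put $\varphi:=(-u_1',u_2')$. Rotating the patch shows that $\partial_\theta\psi=D_u\psi[u']$. Then \eqref{dF} and \eqref{var psi} give
\begin{equation}\label{nodal}
|\omega_j(\theta)|\,\varphi_j(\theta)=\sum_{k=1}^2\int_0^{\pi/\m}G_\Sigma\big(z_j(\theta),z_k(\eta)\big)\varphi_k(\eta)\,d\eta .
\end{equation}
So $1$ is an eigenvalue of $\mathcal L$. By continuity, this holds at every point of $\mathcal S$. The set $\{\ell=1\}$ is closed in $\mathcal S$. It is also open, because near any of its points all the other eigenvalues stay below $1$.

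At a trivial solution, $\mathcal L$ acts on $\sin n\theta$ as $E^{-1/2}\Gamma_nE^{-1/2}$, for $n\in\m\mathbb N^*$. Since $\Gamma_n$ decreases with $n$, the eigenvalue $\ell$ comes from $n=\m$. It equals $1$ exactly when $E-\Gamma_\m=JT_\m J$ is nonnegative and singular, that is, when $\Omega\in\{\Omega_\m^+,\Omega_\m^-\}$.

It follows that $\ell=1$ on $\mathcal C^\pm$, and that these sets contain no trivial solution other than $(\Omega_\m^+,0)$ and $(\Omega_\m^-,0)$. At their other points, $\varphi_1$ and $\varphi_2$ have the same constant sign on $(0,\pi/\m)$, and this sign is strict by \eqref{nodal}. Thus $u_1'u_2'<0$ there, and $u$ has order $\m$. In view of Step 1, if one of the sets $\mathcal C^\pm$ is compact, then $\mathcal C^+=\mathcal C^-$.

$\blacktriangleright$ \textit{Step 3: compactness.} Suppose that $|\omega_j|\geqslant\delta>0$ on $\mathcal C^+$ for $j=1,2$. We show that $\mathcal C^+$ is compact. By symmetry $\nabla\psi(0)=0$, so \eqref{loglip} gives $|\beta_j|\leqslant Cr_j^2(1+|\log r_j|)$. Since $u_j'=r_jr_j'$,
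$$|(\log r_j)'|\leqslant C\delta^{-1}\big(1+|\log r_j|\big).$$
The function $u_j$ vanishes somewhere, so Gronwall's lemma bounds $|\log r_j|$. Hence $u$ is bounded in $C^1$. The inequalities $\omega_1<0<\omega_2$ then bound $\Omega$. Since $\omega_2-\omega_1\geqslant2\delta$, estimate \eqref{loglip} bounds $r_1-r_2$ from below. Finally, $u_j'=-\beta_j/\omega_j$ is bounded in $C^{1/2}$. So $\mathcal C^+$ is compact. The same argument applies to $\mathcal C^-$.

Thus (b) holds whenever (a) fails. For $b$ close to $b_\m(\lambda)$, Proposition \ref{normal form} shows that the loop of Theorem \ref{main} (iii) is both open and closed in $\mathcal S$. This gives (a).
\end{proof}

\appendix
\section{Formulae on modified Bessel functions}
The following classical facts can be found in \cite{AS64,W95}, see also \cite[App. A]{R22}.

\noindent\textbf{Recurrence relations:}
\begin{equation}\label{rec}
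xI_n'\pm nI_n=xI_{n\mp1},\qquad xK_n'\pm nK_n=-xK_{n\mp1}.
\end{equation}
\textbf{Addition formula and integral representation.} For $0<r\leqslant R$,
\begin{align}
K_0\big(|re^{\ii\theta}-Re^{\ii\eta}|\big)&=\sum_{n\in\mathbb Z}I_n(r)K_n(R)e^{\ii n(\theta-\eta)},\label{Graf}\\
I_n(r)K_n(R)&=\int_0^\infty e^{-t-\frac{r^2+R^2}{4t}}I_n\Big(\frac{rR}{2t}\Big)\frac{dt}{2t}.\label{heat}
\end{align}
For $r=R$, the series in \eqref{Graf} converges in $L^2$.

\noindent\textbf{Asymptotics.} Locally uniformly in $x>0$,
\begin{equation}\label{large n}
a_n(x)=\frac1{2n}+O(n^{-3})\quad\text{as }n\to\infty,\qquad\text{and}\qquad0<\Lambda_n\leqslant b^na_n(\lambda).
\end{equation}
For fixed $n\geqslant1$ and $b$, we have $a_n(\lambda)\to\frac1{2n}$ and $\Lambda_n\to\frac{b^n}{2n}$ as $\lambda\to0$, and
\begin{equation}\label{large lambda}
\Omega_2(\lambda)\sim\frac3{4\lambda^3},\qquad\Lambda_n=O\big(e^{-(1-b)\lambda}\big)\qquad\text{as }\lambda\to\infty .
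\end{equation}

We now prove the inequality used in Proposition \ref{quartic}.

\begin{lem}\label{Q pos}
For $\m\geqslant2$ and $x>0$, the quantity $Q_\m(x)$ defined in \eqref{Q} is positive.
\end{lem}
\begin{proof}
By \eqref{rec}, $x^2a_{n\mp1}=-x^2I_n'K_n'\mp nxa_n'-n^2a_n$. Using this with $n=2\m$ in $\Theta(x,x)$ gives
$$Q_\m=4(\m^2-1)(a_\m-a_{2\m})+x^2\Big[4a_\m-3a_1-\frac{\m+1}{2\m}a_{2\m-1}-\frac{\m-1}{2\m}a_{2\m+1}\Big].$$
By \eqref{Graf},
$$a_n=\frac2\pi\int_0^{\pi/2}k(\alpha)\cos2n\alpha\,d\alpha,\qquad k(\alpha):=K_0(2x\sin\alpha).$$
Put $\mathsf s:=\sin\m\alpha$ and $\mathsf c:=\cos\m\alpha$. We have $\cos2\m\alpha-\cos4\m\alpha=(\mathsf s^4)''/2\m^2$. The combination of cosines corresponding to the bracket is
$$4\cos2\m\alpha-(3+\cos4\m\alpha)\cos2\alpha-\frac1\m\sin4\m\alpha\sin2\alpha=4\sin2\alpha\Big[\mathsf c^4\tan\alpha-\mathsf s^4\cot\alpha-\frac{\sin4\m\alpha}{4\m}\Big].$$
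Let $\chi(\alpha):=2x\sin\alpha\,K_1(2x\sin\alpha)>0$. Then $k'=-\chi\cot\alpha$ and $\chi'=-2x^2k\sin2\alpha$. Define
$$W(\alpha):=(1-\m^{-2})\int_0^\alpha(\mathsf s^4)'\cot\alpha'\,d\alpha'=(1-\m^{-2})\Big[\mathsf s^4\cot\alpha+\int_0^\alpha\frac{\sin^4\m\alpha'}{\sin^2\alpha'}d\alpha'\Big].$$
We integrate by parts twice, using that $(\mathsf s^4)'$ vanishes at $\pi/2$ and is $O(\alpha^3)$ at $0$:
$$2(1-\m^{-2})\int_0^{\pi/2}k\,(\mathsf s^4)''d\alpha=2\int_0^{\pi/2}\chi W'd\alpha=2(\chi W)(\tfrac\pi2)+4x^2\int_0^{\pi/2}kW\sin2\alpha\,d\alpha .$$
Therefore
$$\frac\pi2Q_\m=2(\chi W)(\tfrac\pi2)+4x^2\int_0^{\pi/2}kZ\sin2\alpha\,d\alpha,$$
where
$$Z(\alpha):=(1-\m^{-2})\int_0^\alpha\frac{\sin^4\m\alpha'}{\sin^2\alpha'}d\alpha'-\frac{\mathsf s^4\cot\alpha}{\m^2}+\mathsf c^4\tan\alpha-\frac{\sin4\m\alpha}{4\m}.$$
Since $W(\frac\pi2)>0$, it remains to show that $Z>0$ on $(0,\frac\pi2)$.

For $0<\alpha<\frac\pi{2\m}$, put $\varrho:=\tan\m\alpha/\tan\alpha$. By convexity, $\varrho\geqslant\m\geqslant2$. Using $\cos4\m\alpha=\mathsf c^4-6\mathsf c^2\mathsf s^2+\mathsf s^4$, we find
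$$Z'=\mathsf c^4\tan^2\alpha\,\Big(\varrho^4-\frac4\m\varrho^3+6\varrho^2-4\m\varrho+1\Big)>0 .$$
As $Z(0^+)=0$, the function $Z$ is positive on this interval.

For $\frac\pi{2\m}\leqslant\alpha<\frac\pi2$, we have $\cot\alpha\leqslant2\m/\pi$. On $(0,\frac\pi{2\m})$ we have $\sin\m\alpha'/\sin\alpha'\geqslant2\m/\pi$, so the integral in $Z$ is at least $\frac{4\m^2}{\pi^2}\cdot\frac\pi{4\m}=\frac\m\pi$. Hence
$$Z\geqslant\frac{\m^2-1}{\pi\m}-\frac2{\pi\m}-\frac1{4\m}\geqslant\frac1\m\Big(\frac1\pi-\frac14\Big)>0 .\qedhere$$
\end{proof}

\section{Proof of Proposition \ref{reg}}\label{app reg}
\begin{proof}
\textbf{(i)--(ii)} Let $Y=C^0$ if $X=C^1$, and $Y=H^{k-1}$ if $X=H^k$. In both cases $Y$ is a Banach algebra. By the divergence theorem,
$$\nabla\psi(z_j(\theta))=\ii\sum_{l=1}^2(-1)^{l-1}\int_{-\pi}^\pi G\big(z_j(\theta)-z_l(\theta+\phi)\big)\,z_l'(\theta+\phi)\,d\phi .$$
For $l\neq j$ the kernel is not singular, and the term is analytic with values in $Y$. For $l=j$,
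$$|z_j(\theta)-z_j(\theta+\phi)|^2=4\sin^2\tfrac\phi2\;q_\phi(\theta),\qquad q_\phi:=r_j\,r_j(\cdot+\phi)+\Big(\frac{r_j(\cdot+\phi)-r_j}{2\sin(\phi/2)}\Big)^2 .$$
The quadratic map $r_j\mapsto q_\phi\in Y$ is bounded uniformly in $\phi$. Moreover $\operatorname{Re}q_\phi\geqslant c>0$ for $(R_j,u_j)$ in a small complex neighborhood of a given real point. Now $K_0(\sqrt q)=A(q)\log q+B(q)$ with $A,B$ entire. So the integrand is holomorphic on this neighborhood with values in $Y$, and its norm is $O(1+|\log|\phi||)$.

It follows that $\nabla\psi(z_j)$ is analytic with values in $Y$, and so are $\omega_j$, $\beta_j$ and $\partial_\theta F_j$. Since $F_j$ has zero mean, $F$ is analytic with values in $X$. By \eqref{loglip}, the functions $\omega_j$ and $\beta_j$ are bounded in $C^{1/2}$ when $(\Omega,u)$ stays in a small ball of $\R\times C^1$. This gives the local compactness.

\textbf{(iii)} We use the translation invariance in $\theta$, in the spirit of Angenent's parameter trick \cite{A90}. The derivative of a compact map is a compact operator. By \eqref{dF} and (ii), the derivative of $\partial_\theta F(\Omega,\cdot):C^1\to C^0$ at $u$ is a compact perturbation of $h\mapsto(\omega_1h_1',-\omega_2h_2')$. It is therefore Fredholm.

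Choose $n$ so large that the Fourier truncation $\Pi_{\leqslant n}$ is injective on its kernel. The analytic map $v\mapsto(\Pi_{\leqslant n}v,\partial_\theta F(\Omega,v))$ then has an injective Fredholm derivative at $u$. By the inverse function theorem, it has an analytic local left inverse $\Xi$. For small $\phi$, the translate $u(\cdot+\phi)$ is a solution close to $u$ in $C^1$, so
$$u(\cdot+\phi)=\Xi\big(\Pi_{\leqslant n}u(\cdot+\phi),0\big).$$
The argument of $\Xi$ is a trigonometric polynomial in $\phi$. Evaluating at any $\theta$ shows that $\phi\mapsto u(\theta+\phi)$ is analytic near $0$.
\end{proof}

\section{Rabinowitz's theorem}
We use the following form of the global alternative of \cite{R71}, see also \cite[Sec. II.3]{K12}. The degree argument takes place in a small neighborhood of a compact component, so the map only needs to be defined on an open set.

\begin{theo}\label{Rab}
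Let $X$ be a Banach space and let $\mathcal U\subset\R\times X$ be an open set containing $(\Omega_0,0)$. Let $\mathcal T:\mathcal U\to X$ be a locally compact $C^1$ map with $\mathcal T(\Omega,0)=0$. Assume that $\mathrm{Id}-D_u\mathcal T(\Omega,0)$ is invertible for $\Omega\neq\Omega_0$ close to $\Omega_0$, and that its Leray--Schauder index changes at $\Omega_0$. Then $(\Omega_0,0)$ belongs to the closure in $\mathcal U$ of the set $\{u=\mathcal T(\Omega,u),\ u\neq0\}$. Its connected component in this closure either is not compact or contains a point $(\Omega_1,0)$ with $\Omega_1\neq\Omega_0$.
\end{theo}

\end{document}
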